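# Finite-dimensional representations of generalized quantum groups with arbitrary root system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azam, Yamane and Yousofzadeh classified the finite-dimensional irreducible modules of a generalized quantum group $U(\chi)$ with finite root system in characteristic zero. We determine the finite-dimensional irreducible highest weight modules for every bicharacter $\chi$ over every field. We then drop the highest weight hypothesis. If $\chi$ is connected and $U(\chi)$ has any nontrivial finite-dimensional module, we prove that the root system is finite or affine. This holds at all roots of unity and in all characteristics. The proof combines Lusztig isomorphisms with Shirshov's height theorem and uses no classification of root systems.

## 1. Introduction

### Setting

Let $\mathbb K$ be any field, $I=\{1,\dots,n\}$ and $\mathbb N=\{0,1,\dots\}$. Let $Q$ be the lattice with basis $\Pi=(\alpha_i)_{i\in I}$, let $Q_+=\mathbb N\Pi$, and let $\chi:Q\times Q\to\mathbb K^\times$ be a bicharacter. Put
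$$q_{ij}=\chi(\alpha_i,\alpha_j),\quad q_\alpha=\chi(\alpha,\alpha),\quad \tilde\chi(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha),\quad \tilde q_{ij}=q_{ij}q_{ji}.$$
The Dynkin diagram joins $i\ne j$ when $\tilde q_{ij}\neq1$. The words *connected* and *component* refer to this diagram.

The algebra $U=U(\chi)$ is generated by the group algebra $U^0=\mathbb K[K_\alpha,L_\alpha:\alpha\in Q]$ and by two Nichols algebras $U^+=\langle E_i\rangle$ and $U^-=\langle F_i\rangle$, as in [AYY]. It is $Q$-graded, with $\deg E_i=\alpha_i=-\deg F_i$. Write $K_i=K_{\alpha_i}$ and $L_i=L_{\alpha_i}$. For $x\in U_\gamma$,
$$K_\alpha xK_\alpha^{-1}=\chi(\alpha,\gamma)x,\qquad L_\alpha xL_\alpha^{-1}=\chi(\gamma,\alpha)^{-1}x,\qquad [E_i,F_j]=\delta_{ij}(L_i-K_i).\tag{1}$$
Let $R=R^+\cup-R^+$ be Kharchenko's root system. We say $\chi$ is of *finite type* if $R$ is finite. For $J\subset I$, we write $\chi_J$ and $U_J=U(\chi_J)$ for the restrictions to $J$.

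A module is *trivial* if all $E_i$ and $F_i$ act as zero. For a character $\Lambda$ of $U^0$, let $\mathcal L(\Lambda)$ be the irreducible highest weight module, that is, the Verma module modulo its maximal proper graded submodule. Put $\lambda(\alpha)=\Lambda(K_\alpha L_\alpha^{-1})$ and $\lambda_i=\lambda(\alpha_i)$.

With $(m)_q=1+q+\dots+q^{m-1}$, define
$$h(q,x)=\min\{m\in\mathbb N:(m+1)_q\,(x-q^m)=0\}\in\mathbb N\cup\{\infty\}.$$
For an ordered basis $B=(\beta_i)$ of $Q$ and $i\neq j$, put $m_{ij}^B=h(q_{\beta_i},\tilde\chi(\beta_i,\beta_j)^{-1})$. If $m^B_{ij}<\infty$ for all $j\ne i$, the *reflection* $r_iB$ replaces $\beta_i$ by $-\beta_i$ and $\beta_j$ by $\beta_j+m_{ij}^B\beta_i$.

A *base* is an ordered basis obtained from $\Pi$ by reflections. Its elements are the *real roots*. We say $\chi$ *admits all reflections* if every $r_i$ is defined on every base.

### Previous results

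The best known classification is that of Azam, Yamane and Yousofzadeh [AYY]. It assumes that $\operatorname{char}\mathbb K=0$ and that $\chi$ is connected and of finite type. For $\dim U^+=\infty$ it gives explicit lists, based on Heckenberger's classification [H2]. Yamane's later character formula [Y] also assumes a finite root system.

For infinite root systems there are results for special families. Examples are the generic Cartan type algebras [ARS] and the quantum affine algebras [CP]. The latter have many finite-dimensional modules that are not of the form $\mathcal L(\Lambda)$.

In characteristic zero, finiteness of $R$ is equivalent to $U^+$ having finite Gelfand–Kirillov dimension [AG], and to $U^+$ being Noetherian [AHV]. We do not use these results.

### New results

Suppose $\chi$ is of finite type. Start at $\Pi$ and repeatedly reflect in a basis vector lying in $Q_+$. The vectors $\gamma_1,\dots,\gamma_r$ used in this way enumerate $R^+$. Following [AYY], set $\mu_0=0$ and, as long as the numbers $h_t$ are finite,
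$$h_t=h\big(q_{\gamma_t},\ \lambda(\gamma_t)\,\tilde\chi(\gamma_t,\mu_{t-1})\big),\qquad \mu_t=\mu_{t-1}-h_t\gamma_t.\tag{2}$$

**Theorem A.** *Let $\mathbb K$, $\chi$ and $\Lambda$ be arbitrary. Let $J$ be the union of the components that contain a vertex with $\lambda_i\ne1$. Then $\dim\mathcal L(\Lambda)<\infty$ if and only if $\chi_J$ is of finite type and all the numbers (2) for $\chi_J$ are finite.*

The test (2) is due to [AYY] in finite type and characteristic zero. The new point is that finite type is a consequence and need not be assumed.

Our main theorem concerns arbitrary modules. Call a connected $\chi$ with $n\geq2$ *affine* if it admits all reflections and there are a primitive vector $\delta\in Q$ and an integer $N\ge1$ such that:

1. In every base, all coordinates of $\delta$ are positive.
2. In every base, every proper subdiagram is of finite type.
3. The real roots form a finite union of cosets of $N\mathbb Z\delta$, and all other roots lie in $\mathbb Z\delta$.
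4. $\chi(N\delta,\alpha)=\chi(\alpha,N\delta)=1$ for all $\alpha\in Q$.

For the related geometric notion of an affine Weyl groupoid, see [C, CMW].

**Theorem B.** *Let $\chi$ be connected, over any field. If $U(\chi)$ has a nontrivial finite-dimensional module, then $\chi$ is of finite type or affine.*

The module is not assumed to be simple, graded or a weight module. When all $q_{ij}$ are roots of unity, $U^0$ detects only a finite quotient of $Q$, so the usual argument with Weyl orbits of weights is not available.

Call a component *Heisenberg* if it is a single vertex with $q_{ii}=1$ and $\operatorname{char}\mathbb K=0$. For $z\in\operatorname{Hom}(Q,\mathbb K^\times)$, let $V^z$ be the twist of a module $V$ by the automorphism that multiplies $U_\alpha$ by $z(\alpha)$.

**Theorem C.** *Let $\mathbb K$ be algebraically closed.*

*(a) If no component of $\chi$ is affine or Heisenberg, the finite-dimensional simple modules are exactly those of Theorem A.*

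*(b) If $\chi$ is affine, every nontrivial finite-dimensional simple module $V$ has exactly one spectral parameter. That is, $V^z\cong V$ whenever $z(\delta)=1$, and $V^z\cong V$ is possible for only finitely many values of $z(\delta)$.*

Finally, the explicit lists of [AYY] extend to odd characteristic.

**Theorem D.** *Let $\operatorname{char}\mathbb K=p\ge3$. Let $\chi$ be connected and of finite type, with $\dim U^+=\infty$. Then one of the following holds.*

*(i) No root has $q_\beta=1$. Let $\iota$ be any embedding into $\mathbb C^\times$ of the group generated by the $q_{ij}$ and $\lambda_i$. Then $\iota\chi$ has the same roots as $\chi$, and $\mathcal L(\Lambda)$ is finite-dimensional exactly when the complex module with data $(\iota\chi,\iota\lambda)$ is.*

*(ii) $p=3$, $n=2$, and after renumbering $(q_{11},\tilde q_{12},q_{22})=(1,q^{-1},q)$, with $q$ not a root of unity. Then $\mathcal L(\Lambda)$ is finite-dimensional exactly when either $\lambda_1=\lambda_2=1$, or $\lambda_2\in q^{\mathbb N}$ and $\lambda_1^2\lambda_2\in q^{-2-\mathbb N}$.*

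A component with $\dim U^+<\infty$ imposes no condition on $\Lambda$. So Theorems A and D, together with [AYY], make the highest weight classification explicit for every $\chi$ when $\operatorname{char}\mathbb K\ne2$. In characteristic two, Theorem A is still an exact criterion, but we do not tabulate its solutions. We do not classify the ungraded modules in the affine case, or claim that every affine $\chi$ has a nontrivial one.

## 2. Standard facts

The following hold over any field; see [H1] and [H3, §§3–6]. Our signs follow [AYY].

**(F1)** There are triangular decompositions $U\cong U^\mp\otimes U^0\otimes U^\pm$. An automorphism $\Omega$ inverts $K_\alpha$ and $L_\alpha$ and sends $E_i\mapsto F_iL_i^{-1}$, $F_i\mapsto K_i^{-1}E_i$. If $(m)_{q_{ii}}=0$ with $m\geq 1$, then $E_i^m=F_i^m=0$. If $\tilde q_{ij}=1$, then $E_i,E_j$ commute up to a nonzero scalar, as do $F_i,F_j$.

**(F2)** $U$ is a Hopf algebra, with
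$$\operatorname{ad}(E_i)x=E_ix-K_ixK_i^{-1}E_i,\qquad \operatorname{ad}(F_i)x=[F_i,x]L_i^{-1}.$$
For $i\neq j$, we have $(\operatorname{ad}E_i)^mE_j\ne0$ exactly when $m\le m^\Pi_{ij}$.

**(F3)** For $x\in U^+$, we have $[x,F_i]=L_i\partial_i(x)-\partial_i'(x)K_i$ with unique $\partial_i(x),\partial'_i(x)\in U^+$. Here $\partial_i(E_j)=\delta_{ij}$ and
$$\partial_i(xy)=\partial_i(x)y+\chi(\deg x,\alpha_i)\,x\,\partial_i(y).$$
The common kernel of the $\partial_i$ is $\mathbb K$.

**(F4)** Each $r_i$ is an involution where it is defined. A chain of reflections from $\Pi$ to $B$ gives, through Lusztig isomorphisms, elements $E_i^B,F_i^B\in U$ of degrees $\pm\beta_i$. Together with $U^0$, they present $U$ as the generalized quantum group with matrix $(\chi(\beta_i,\beta_j))$. For a single step $B'=r_i\Pi$,
$$E_i^{B'}=F_iL_i^{-1},\qquad E_j^{B'}=(\operatorname{ad}E_i)^{m^\Pi_{ij}}E_j\quad(j\neq i).$$
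Thus any statement about $\Pi$ can be applied to any base. We always understand that a chain has been chosen, and we put $U_B^+=\langle E_i^B\rangle$.

**(F5)** The roots of $\chi_J$ are the roots supported on $J$, and each root is supported on one component. A bicharacter of finite type admits all reflections. If $\chi$ admits all reflections, then for every base $B$ the set $R_B^+=R\cap\mathbb NB$ is the positive root system of $U_B^+$, and
$$R=R_B^+\cup-R_B^+,\qquad R^+_{r_iB}=(R_B^+\setminus\{\beta_i\})\cup\{-\beta_i\}.$$
Also $\beta_j+m\beta_i\in R$ for $0\le m\le m_{ij}^B$.

**Lemma 2.1.** *Suppose $\chi$ admits all reflections. Let $\varphi:Q\to\mathbb R$ be linear and negative on only finitely many positive real roots. Starting at $\Pi$, repeatedly reflect in a basis vector on which $\varphi<0$. The process ends at a base on which $\varphi\geq0$. The vectors used are exactly the $\gamma\in R^+$ with $\varphi(\gamma)<0$, each used once.*

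*Proof.* By (F5), each step removes from the positive system one real root with $\varphi<0$ and adds one with $\varphi>0$. So the process ends. At the end no root with $\varphi<0$ remains in the positive system. ∎

Take $\varphi$ to be minus the height. It follows that if $\chi$ admits all reflections and has finitely many real roots, then all roots are real and $R$ is finite.

Write $B_J=(\beta_j)_{j\in J}$. If the subdiagram $J$ of $B$ is of finite type, the lemma gives a sequence of reflections with indices in $J$. This sequence uses each positive root of that subdiagram once, and it ends at a base $B'$ with $B'_J\subset-\mathbb NB_J$. We call it a *$J$-walk*.

## 3. First consequences of a finite-dimensional module

**Lemma 3.1.** *Let $\chi$ be connected with $n\ge2$, and let $V$ be a nontrivial module. In every base $B$ the diagram is connected, and every $E_i^B$ and $F_i^B$ acts on $V$ by a nonzero operator.*

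*Proof.* Suppose the diagram of $B$ splits as $I_1\sqcup I_2$, with $i\in I_1$. Then $r_i$ fixes $B_{I_2}$ and preserves $\mathbb ZB_{I_1}$, so the diagram of $r_iB$ also splits. Since $r_i$ is an involution, reflections preserve connectedness.

A module is trivial exactly when $U_\alpha V=0$ for all $\alpha\ne0$. This does not depend on the base, so we may assume $B=\Pi$.

If $E_j$ or $F_j$ acts as zero, then $K_jL_j^{-1}$ acts as the identity. Conjugation by $K_jL_j^{-1}$ multiplies $E_i$ and $F_i$ by $\tilde q_{ij}^{\pm1}$. Hence $E_i$ and $F_i$ act as zero for every neighbour $i$ of $j$. By connectedness this spreads to all vertices, including $j$. Then $V$ is trivial, a contradiction. ∎

The next lemma is a familiar part of reflection theory; compare [AHS].

**Lemma 3.2.** *Let $J\subset I$ and $k\notin J$. Then $X_{J,k}=\operatorname{ad}(U_J)E_k$ lies in $U^+$ and is a simple $U_J$-module. Its only homogeneous vectors killed by all $\operatorname{ad}F_j$, $j\in J$, are the multiples of $E_k$.*

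*Proof.* Since $\operatorname{ad}(F_j)E_k=0$, we have $X_{J,k}=\operatorname{ad}(U_J^+)E_k\subset U^+$. For $j\in J$ and homogeneous $x\in U^+$, (F3) gives
$$\partial_k(\operatorname{ad}(E_j)x)=q_{jk}E_j\partial_k(x)-\chi(\alpha_j,\deg x)\,\partial_k(x)E_j.$$
The right side vanishes if $x=E_k$ or if $\partial_k(x)=0$. By induction, $\partial_k$ kills every homogeneous $x\in X_{J,k}$ of degree other than $\alpha_k$. The $\partial_i$ with $i\notin J\cup\{k\}$ kill $x$ for degree reasons. If all $\operatorname{ad}F_j$ with $j\in J$ kill $x$, so do the corresponding $\partial_j$. Then $x=0$ by (F3).

Now take any nonzero $x\in X_{J,k}$, and choose a homogeneous component of maximal height. By the previous paragraph, some word in the $\operatorname{ad}F_j$ sends this component to a nonzero multiple of $E_k$. That word kills the other components for degree reasons. So $x$ generates $X_{J,k}$. ∎

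**Proposition 3.3.** *Let $\chi$ be connected with $n\ge2$, and let $V$ be a nontrivial finite-dimensional module.*

*(a) $\chi$ admits all reflections, and $U_\beta V\neq0$ for every real root $\beta$.*

*(b) If $V$ is $Q$-graded, then $\chi$ is of finite type.*

*(c) In every base, every proper subdiagram is of finite type.*

*Proof.* Work in any base, and let $k\notin J$. The kernel of $X_{J,k}\to\operatorname{End}V$ is an adjoint submodule. By Lemma 3.1 it does not contain $E_k$, so by Lemma 3.2 it is zero. Therefore
$$\dim X_{J,k}<\infty.\tag{3}$$

(a) For $J=\{i\}$, (3) and (F2) give $m_{ik}^B<\infty$. This holds in every base. The second assertion follows from Lemma 3.1.

(b) By (a), every real root is a difference of two degrees of $V$. So there are finitely many real roots, and Lemma 2.1 applies.

(c) We may assume that the proper subdiagram $J$ is connected and has at least two vertices. Choose adjacent vertices $j\in J$ and $k\notin J$. By (3), $X_{J,k}$ is a finite-dimensional $U_J$-module. After a shift of degree it is graded by the root lattice of $J$. It is nontrivial, because $\operatorname{ad}(E_j)E_k\neq0$. Apply (b) to $\chi_J$. ∎

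## 4. Proof of Theorem A

Let $v$ be the highest weight vector of $\mathcal L=\mathcal L(\Lambda)$. For $j\notin J$, the vector $F_jv$ is killed by every $E_i$, so it is zero. By (F1), $\mathcal L=U_J^-v$. The $E_j$ and $F_j$ with $j\notin J$ then act as zero for degree reasons. Thus $\mathcal L$ is an irreducible highest weight module for $U_J$, and we may assume $J=I$.

Every component now acts nontrivially, since it has a vertex with $K_iv\ne L_iv$. The restriction of $\mathcal L$ to a component is graded by that component's root lattice. If $\dim\mathcal L<\infty$, Proposition 3.3(b) shows that every component is of finite type; for a single vertex this is automatic.

It remains to verify the test (2) in finite type. We give the argument of [AYY], which works in any characteristic.

Call a nonzero homogeneous $u\in\mathcal L$ *$B$-singular* if all $E_i^B$ kill it. Then $\mathcal L$ is generated from $u$ by the $F_i^B$, so its degrees lie in $\deg u-\mathbb NB$. In particular, all $B$-singular vectors have the same degree.

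Let $u$ be $B$-singular of degree $\mu$. Put $q=q_{\beta_i}$ and $x=\lambda(\beta_i)\tilde\chi(\beta_i,\mu)$. By (1),
$$E_i^B(F_i^B)^{m+1}u=c\,(m+1)_q\,(1-q^{-m}x)\,(F_i^B)^mu,\qquad c\in\mathbb K^\times.$$
If $h=h(q,x)$ is infinite, all $(F_i^B)^mu$ are nonzero, and $\dim\mathcal L=\infty$.

Suppose $h$ is finite. Then $u'=(F_i^B)^hu\neq0$. Also $F_i^Bu'=0$, since otherwise it would be $B$-singular of a degree other than $\mu$. Hence $E_i^{r_iB}u'=0$. For $j\ne i$, the degree of $E_j^{r_iB}u'$ is not in $\mu-\mathbb NB$, so this vector vanishes too. Thus $u'$ is $r_iB$-singular.

Apply this successively to $\gamma_1,\dots,\gamma_r$. If some $h_t$ is infinite, then $\dim\mathcal L=\infty$. Otherwise we reach a vector of degree $\mu_r$ that is singular for a base contained in $-Q_+$. All degrees of $\mathcal L$ then lie in the finite set $(-Q_+)\cap(\mu_r+Q_+)$. Each graded piece is finite-dimensional, so $\dim\mathcal L<\infty$. ∎

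## 5. Ungraded modules

### An invariant cone

In this subsection $\chi$ is connected, admits all reflections and is not Heisenberg. Let $\rho:U\to\operatorname{End}V$ be a representation of dimension $d<\infty$.

Every $E_i^B$ and $F_i^B$ is nilpotent on $V$. There are three cases.

- If $q_{\beta_i}$ is not a root of unity, conjugation by $K_{\beta_i}$ excludes nonzero eigenvalues.
- If $(m)_{q_{\beta_i}}=0$ for some $m\geq1$, use (F1).
- Otherwise $q_{\beta_i}=1$ in characteristic zero. This cannot occur, since $i$ would have a neighbour $j$ with $m_{ij}^B=\infty$.

For a base $B$, put
$$D_B=\{\alpha\in Q:(U_B^+)_\alpha V\ne0\}.$$
Let $S_B$ be the finite set of degrees of the nonempty words in the $E_i^B$ that have length at most $2d$ and are not nilpotent on $V$. Let $P_B$ be the convex cone generated by $S_B$, with $P_B=\{0\}$ if $S_B$ is empty.

**Proposition 5.1.** *The set $D_B$ lies within bounded distance of $P_B$. The cone $P(V):=P_B$ does not depend on $B$.*

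*Proof.* We use two classical theorems; see [D].

- *Amitsur–Levitzki.* The $d\times d$ matrices over a commutative ring satisfy the standard identity of degree $2d$.
- *Shirshov.* Suppose a finitely generated algebra satisfies a polynomial identity of degree $e$. Then for some $H$ it is spanned by products $w_1^{a_1}\cdots w_s^{a_s}$, where $s\le H$ and the $w_j$ are words of length at most $e$ in the generators.

Apply these to the algebra generated by the elements $\rho(E_i^B)t_i$ in $(\operatorname{End}V)[t_1,\dots,t_n]$. Grade it by $\deg t_i=\beta_i$. Its set of degrees is $D_B$. So every element of $D_B$ is the degree of a nonzero product as above, with $e=2d$.

In such a product, a nilpotent word has exponent less than $d$. Hence $D_B$ is contained in the sum of a finite set and $\mathbb NS_B$. This proves the first assertion. Conversely, $\mathbb N\gamma\subset D_B$ for every $\gamma\in S_B$. Thus, for any real linear form $\varphi$,
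$$\varphi\text{ is bounded below on }D_B\iff\varphi\ge0\text{ on }P_B.\tag{4}$$

It now suffices to compare $B$ with $B'=r_iB$. Use unprimed generators for $B$ and primed generators for $B'$. Let $A\subset U_B^+$ be the subalgebra generated by the $X_{\{i\},j}$ for $j\ne i$. It is stable under $\operatorname{ad}U_{\{i\}}$. For homogeneous $a$ there are nonzero scalars $c,c'$ with
$$\operatorname{ad}(E_i)a=E_ia-c\,aE_i,\qquad \operatorname{ad}(F_i)a=c'E_i'a-aE_i'.\tag{5}$$

By (F2) and (F4), $X_{\{i\},j}$ has one-dimensional graded pieces and top vector $E_j'$. By Lemma 3.2 it is spanned by the vectors $(\operatorname{ad}F_i)^mE_j'$. So (5) shows that $A\subset U_{B'}^+$.

By (5) again, $\sum_m AE_i^m$ and $\sum_mA(E_i')^m$ are subalgebras. They contain the respective generators, so
$$U_B^+=\sum_{m\geq0} AE_i^m,\qquad U_{B'}^+=\sum_{m\geq0}A(E_i')^m.$$
The terms with $m\ge d$ act as zero. Hence both $D_B$ and $D_{B'}$ contain the set $\{\alpha:A_\alpha V\ne0\}$ and lie within bounded distance of it.

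By (4), the closed convex cones $P_B$ and $P_{B'}$ have the same dual. They are therefore equal. ∎

**Corollary 5.2.** *If in addition $\chi$ is of finite type, then $U^\pm_\alpha V=0$ for all but finitely many $\alpha$.*

*Proof.* Some base lies in $-Q_+$. So $P(V)\subset\mathbb R_{\ge0}\Pi\cap-\mathbb R_{\ge0}\Pi=\{0\}$, and $D_\Pi$ is finite. For $U^-$, apply this to the twisted module $V^\Omega$. ∎

### Proof of Theorem B

Assume $R$ is infinite, so that $n\ge2$. Let $V$ be nontrivial of dimension $d$. By Proposition 3.3, $\chi$ admits all reflections and satisfies condition 2 of the definition of affine type.

Call $\delta\in Q$ a *null vector* if its coordinates in all bases are positive and are bounded independently of the base.

**Step 1. Every extremal ray of $P(V)$ is spanned by a null vector.**

Consider a nonempty word in the $E_i^B$ whose letters lie in a proper subset $J\subset I$. Each component of $J$ is of finite type. None is Heisenberg, because $q_{\beta_i}=1$ in characteristic zero was excluded above. Generators from different components commute up to scalars. By Corollary 5.2, the word is therefore nilpotent on $V$.

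It follows that every element of $S_B$ has all its $B$-coordinates in $[1,2d]$.

Let $\delta$ be the primitive lattice vector on an extremal ray of $P(V)$. By Proposition 5.1, for every $B$ this ray contains an element of $S_B$. That element is a positive integer multiple of $\delta$. So the coordinates of $\delta$ lie in $[1,2d]$ in every base.

**Step 2. Any two null vectors are proportional.**

Let $\delta$ and $\delta'$ be null. Consider the ratio of the $i$-th coordinate of $\delta'$ to that of $\delta$, over all bases and all $i$. These ratios form a finite set. Let $c$ be the maximum, attained at $(B,i)$.

The vector $\varepsilon=c\delta-\delta'$ has nonnegative coordinates in every base. It lies in $\mathbb R_{\ge0}B_J$, where $J=I\setminus\{i\}$. A $J$-walk gives a base $B'$ with $B'_J\subset-\mathbb NB_J$, and $B'_J$ has the same span as $B_J$. Therefore
$$\varepsilon\in\mathbb R_{\ge0}B_J\cap\mathbb R_{\ge0}B'_J=\{0\}.$$

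**Step 3. The real roots stay near a line.**

By Steps 1 and 2 there is at most one primitive null vector $\delta$, and each of $P(V)$ and $P(V^\Omega)$ is either $\{0\}$ or $\mathbb R_{\ge0}\delta$. By triangular decomposition and Proposition 5.1,
$$\{\alpha:U_\alpha V\ne0\}\ \text{ lies within bounded distance of }\ P(V)-P(V^\Omega).\tag{6}$$
This set contains the real roots, by Proposition 3.3(a). The real roots form an infinite set, by Lemma 2.1, and this set is stable under negation. So both cones are nonzero.

Thus $\delta$ exists, which proves condition 1. By (6), the real roots lie in finitely many cosets of $\mathbb Z\delta$.

**Step 4. A multiple of $\delta$ lies in the radical of $\chi$.**

Choose a word $w$ of degree $a\delta$, with $a\geq1$, that is not nilpotent on $V$. Let $b\geq1$ be the number of nonzero eigenvalues of $\rho(w)$ over $\overline{\mathbb K}$, counted with multiplicity.

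By (1), this multiset of eigenvalues is stable under multiplication by $\chi(\alpha,a\delta)$ and by $\chi(a\delta,\alpha)$. Taking the product of its elements shows that both scalars have $b$-th power $1$. Hence $\eta=ab\,\delta$ satisfies $\chi(\eta,\cdot)=\chi(\cdot,\eta)=1$.

**Step 5. The real roots are periodic.**

Let $T$ be the group of those maps
$$x\mapsto x+f(x)\eta,\qquad f\in\operatorname{Hom}(Q,\mathbb Z),\quad f(\delta)=0,$$
that permute the bases.

Suppose two bases $B,B'$ are congruent term by term modulo $\mathbb Z\eta$. The linear map $g$ with $gB=B'$ has the form $x\mapsto x+f(x)\eta$. It preserves $\chi$ by Step 4. So it commutes with the operations $r_i$ and permutes the bases. By Step 2 it fixes $\delta$, so $g\in T$.

By Step 3 there are finitely many congruence classes of bases. Hence $T$ has finitely many orbits on bases.

Suppose $T$ fixes a real root $\beta$. Then the coordinates of $\beta$ are bounded over all bases, so $c\delta+\beta$ is null for large integers $c$. Step 2 gives $\beta\in\mathbb R\delta$. This is impossible: in a base containing $\beta$, all $n\ge2$ coordinates of $\delta$ are nonzero.

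So some element of $T$ has $f(\beta)\ne0$, and then $\beta+\mathbb Zf(\beta)\eta$ consists of real roots. The number $f(\beta)$ depends only on $\beta$ modulo $\mathbb Z\delta$, and there are finitely many such classes. Taking a common multiple gives an $N$, divisible by $ab$, such that the set of real roots is stable under $N\mathbb Z\delta$. This proves condition 4 and the first half of condition 3.

**Step 6. The remaining roots lie on the line.**

Let $\varphi$ be a linear form with $\varphi(\delta)>0$. The positive real roots lie in finitely many sets $\beta+\mathbb N\delta$, so $\varphi$ is negative on only finitely many of them. By Lemma 2.1, $\varphi\ge0$ on some base.

By (F5), a positive root $\gamma$ that is not real is positive in every base. Hence $\varphi(\gamma)\ge0$ whenever $\varphi(\delta)>0$. This forces $\gamma\in\mathbb N\delta$, and completes the proof. ∎

**Corollary 5.3.** *Let $(a_{ij})$ be an indecomposable generalized Cartan matrix of indefinite type, with $(d_ia_{ij})$ symmetric. Put $q_{ij}=q^{d_ia_{ij}}$, and assume that the order of $q_{ii}$ exceeds $-a_{ij}$ for all $j\neq i$. Then every finite-dimensional $U(\chi)$-module is trivial. Here $q$ may be a root of unity.*

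*Proof.* In this case $m^B_{ij}=-a_{ij}$, and the bases are the Weyl group translates of $\Pi$. So $R$ is infinite. A nontrivial module would give a unique primitive null vector, which the Weyl group must fix. A positive fixed vector exists only when $(a_{ij})$ is of affine type. ∎

### Proof of Theorem C

(a) The last paragraph of the proof of Lemma 3.2, with the $E_i$ in place of the $\operatorname{ad}F_j$, shows that each $\mathcal L(\Lambda)$ is simple as an ungraded module.

Conversely, let $V$ be finite-dimensional and simple. By Theorem B, the components with infinite root system act trivially. Corollary 5.2 applies to the other components. So by (F1), the augmentation ideals $\mathfrak m^\pm\subset U^\pm$ act nilpotently on $V$.

The vectors killed by $\mathfrak m^+$ form a nonzero $U^0$-stable subspace, which contains a common eigenvector. Thus $V=M/Y$ for a Verma module $M$, say of highest weight $\Lambda$.

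The subspace $\mathfrak m^-M$ has codimension one in $M$, and $\mathfrak m^-V\ne V$. Hence $Y\subset\mathfrak m^-M$. The largest submodule contained in the graded subspace $\mathfrak m^-M$ is graded. By maximality it equals $Y$, so $V\cong\mathcal L(\Lambda)$.

(b) By (6), every element of $U_\alpha$ with $\alpha\notin\mathbb Z\delta$ is nilpotent on $V$. If $z(\delta)=1$, then $V$ and $V^z$ therefore have the same trace function. Finite-dimensional simple modules over an algebraically closed field are determined by their trace functions, so $V^z\cong V$.

If $V^z\cong V$, the operator $\rho(w)$ of Step 4 is conjugate to $z(\delta)^a\rho(w)$. Hence $z(\delta)^{ab}=1$. ∎

## 6. Proof of Theorem D

Finite root systems in positive characteristic have been tabulated; see [WH, W] for low ranks. We give a direct argument that does not use the tables.

Choose a homomorphism $\nu$ from the group generated by the $q_{ij}$ to $\mathbb R$ whose kernel is the torsion subgroup. Define a real symmetric bilinear form by $(\alpha|\beta)=\nu\tilde\chi(\alpha,\beta)$.

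A root $\beta$ is isotropic exactly when $q_\beta$ is a root of unity. In that case $N_\beta=\min\{m\ge1:(m)_{q_\beta}=0\}$ is finite and at least $2$. Since $\dim U^+=\infty$, Kharchenko's PBW theorem shows that some root is not isotropic.

We first record three facts about a base $B$.

**(a) Reflections.** If $\beta_i$ is not isotropic, then $\tilde\chi(\beta_i,\beta_j)=q_{\beta_i}^{-m_{ij}^B}$, so
$$m_{ij}^B=-2(\beta_i|\beta_j)/(\beta_i|\beta_i).$$
The orthogonal reflection in $\beta_i$ sends $B$ to $r_iB$ and preserves the function $\alpha\mapsto q_\alpha$. This function determines all the numbers $m_{jk}$. So the reflection permutes the bases, and hence the roots. These orthogonal reflections therefore generate a finite group.

If instead $(\beta_i|\beta_i)=0\ne(\beta_i|\beta_j)$, then $m_{ij}^B=N_{\beta_i}-1$.

**(b) Hyperbolic planes.** Let $Y\subset Q\otimes\mathbb R$ be a subspace such that $Y/\operatorname{rad}Y$ has signature $(1,1)$. Two distinct reflections in a finite subgroup of $O(1,1)$ have product $-1$. So non-isotropic roots in $Y$ with independent images in this plane are orthogonal. Consequently the images of the roots in $Y$ span at most four lines: two isotropic lines and two mutually orthogonal non-isotropic lines.

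**(c) A counting bound.** Suppose the form vanishes on $\mathbb RB_J$. Let $l\notin J$, and suppose the numbers $(\beta_j|\beta_l)$, for $j\in J$, are all $\ge0$ or all $\le0$. Then
$$\Sigma:=\sum_{\gamma\in R\cap\mathbb NB_J,\ (\gamma|\beta_l)\ne0}(N_\gamma-1)\le2.$$

To prove this, assume the sum is nonempty. Follow the $l$-th basis vector along a $J$-walk. Each $\gamma$ in the sum is added to it $N_\gamma-1$ times, and the intermediate vectors are roots by (F5). We obtain $1+\Sigma$ roots in $\beta_l+\mathbb ZB_J$ with distinct norms.

Apply (b) to $Y=\mathbb RB_J+\mathbb R\beta_l$. These roots give $1+\Sigma$ distinct lines, and $B_J$ gives one more. Hence $2+\Sigma\leq4$.

### The case where some root has $q_\beta=1$

Choose a base with $\beta=\beta_i$. Then $N_{\beta_i}=p$, and $m_{ij}^B=p-1\geq2$ for every neighbour $j$ of $i$.

Suppose first that $\beta_i$ lies in the radical of the form. Take a shortest path $i=i_0,\dots,i_s$ to a vertex whose root is outside the radical. The root $\beta_{i_s}$ is isotropic by (a), because it is adjacent to a radical vertex. So the form vanishes on $\mathbb RB_J$ for $J=\{i_0,\dots,i_s\}$. Choose $l$ with $(\beta_{i_s}|\beta_l)\ne0$.

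At least three positive roots of $B_J$ involve $\beta_{i_s}$.

- If $s=1$, take $\beta_{i_1}+m\beta_i$ for $m=0,1,2$.
- If $s\ge2$, take $\beta_{i_s}$, the sum $\beta_{i_s}+\beta_{i_{s-1}}$, and the corresponding sum in the base $r_{i_{s-2}}B$.

This contradicts (c).

So $b=(\beta_i|\beta_j)\ne0$ for some $j$. Applying (c) with $J=\{i\}$ gives $p=3$.

Put $a=(\beta_j|\beta_j)$. The roots $\beta_j$, $\beta_j+\beta_i$ and $\beta_j+2\beta_i$ have norms $a$, $a+2b$ and $a+4b$. By (b), one of them is isotropic and the other two are orthogonal. If $a=0$ or $a=-4b$, the other two have real inner product $\pm3b\neq0$. Hence $a=-2b$ and $m_{ji}^B=1$. The subdiagram $\{i,j\}$ is the one in (ii).

Suppose a third vertex $k$ is adjacent to $i$ or $j$. Put $c=(\beta_i|\beta_k)$ and $e=(\beta_j|\beta_k)$. By (a), $e/b=m_{jk}^B\ge0$. Each of the following cases is impossible.

- **$k$ is not adjacent to $i$.** Then $e/b>0$. In $r_iB$, the $j$-th root has norm $2b$, and its product with the $k$-th root is still $e$. So $m_{jk}^{r_iB}=-e/b<0$.
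- **$k$ is adjacent to $i$ and $c=0$.** Then $\beta_k$ is isotropic by (a). In (c), take $J=\{i,k\}$ and $l=j$. The roots $\beta_i$ and $\beta_i+\beta_k$ already give $\Sigma\ge3$.
- **$bc>0$.** As for $j$, the roots $\beta_k$ and $\beta_k+2\beta_i$ have norms $-2c$ and $2c$. By (b), roots whose norms have opposite signs are orthogonal. So $(\beta_j|\beta_k+2\beta_i)=0$, which gives $e/b=-2$.
- **$bc<0$.** The same principle gives $e=0$ and $(\beta_j+2\beta_i|\beta_k+2\beta_i)=0$, so $c=-b$. The independent roots $u=\beta_j$ and $u'=\beta_k+2\beta_i$ then satisfy $(u|u)=(u'|u')=-(u|u')\ne0$. Their reflections generate an infinite dihedral group, contradicting (a).

Thus $n=2$. Reflections preserve the shape of the diagram in (ii), at most replacing $q$ by $q^{-1}$. So $\Pi$ has this shape too.

Apply (2) to the roots $\alpha_2,\ \alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2,\ \alpha_1$. Their values $q_\gamma$ are $q,1,q^{-1},1$.

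The number $h_1$ is finite exactly when $\lambda_2\in q^{\mathbb N}$. Then $h_2=h(1,\lambda_1)$, which is $0$ if $\lambda_1=1$ and $2$ otherwise. Next, $h_3$ is finite exactly when $\lambda_1^2\lambda_2q^{h_2}\in q^{-\mathbb N}$. Finally, $h_4$ is always finite. These conditions are equivalent to those stated in (ii).

### The case where no root has $q_\beta=1$

A finitely generated subgroup of $\mathbb K^\times$ has cyclic torsion, so an embedding $\iota$ exists. For $q\ne1$, the equation $(m)_q=0$ is equivalent to $q^m=1$. Hence $h(q,x)=h(\iota q,\iota x)$.

It follows that $\chi$ and $\iota\chi$ have the same bases. By Lemma 2.1 they have the same roots. They also give the same numbers (2), so Theorem A yields (i). ∎
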